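\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\mbq}{\mathbb{Q}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mbc}{\mathbb{C}}
\newcommand{\mbn}{\mathbb{N}}
\newcommand{\mbf}{\mathbb{F}}
\newcommand{\ga}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{Power savings in the local-global principle for power maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational-valued function on the non-zero rational numbers which is not of the form $\ga \mapsto \ga^k$. Jones showed that the primes $p$ at which $f$ induces a power map on $(\mbz/p\mbz)^\times$ have density zero, and conjectured that they are finite in number. We prove that there are $O(x^{1/2+\ve})$ such primes up to $x$. This bound holds over every number field, and in that generality the exponent $1/2$ is optimal. Over $\mbq$ we lower it to $O(x^\ve)$, unless $f$ both satisfies a polynomial equation under composition and has doubly exponential growth. For integer sequences of polynomial growth we obtain $O(\log\log x)$. The same bounds apply to the conjecture of Fabrykowski and Subbarao.
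\end{abstract}

\maketitle

\section{Introduction}

For a prime number $p$, let $\mbz_{(p)}^\times$ be the group of rational numbers whose numerator and denominator are prime to $p$. To a function
\[
f : \mbq^\times \longrightarrow \mbq
\]
one attaches the set of primes
\[
S_f := \{ p : \; \exists k_p \in \mbz \text{ such that } \forall \ga \in \mbz_{(p)}^\times, \; f(\ga) \equiv \ga^{k_p} \pmod{p} \},
\]
and we write $S_f(x) := \{ p \in S_f : p \leq x \}$. (We leave $0$ out of the domain, since the congruences say nothing about it.)

\begin{Definition}
The function $f$ is a \textbf{local power map at $p$} if $p \in S_f$. It is a \textbf{global power map} if there is a $k \in \mbz$ with $f(\ga) = \ga^k$ for all $\ga \in \mbq^\times$.
\end{Definition}

The same definitions apply to functions on $\mbn := \{1,2,3,\dots\}$, with $\ga$ restricted to $\mbn$. At how many primes can $f$ be a local power map without being a global one? N. Jones \cite{jones}, extending a conjecture of Fabrykowski and Subbarao \cite{FS}, proposed the following answer.

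\begin{Conjecture}[Jones] \label{conj}
If $f$ is not a global power map, then $S_f$ is finite.
\end{Conjecture}

The main theorem of \cite{jones} states that, for such an $f$ and large $x$,
\begin{equation} \label{jonesbound}
|S_f(x)| \ll_f \frac{\log\log\log\log x}{\log\log\log x} \cdot \pi(x).
\end{equation}
Our improvement of \eqref{jonesbound} uses the iterates of $f$. If $S_f$ is infinite, then $f$ is an endomorphism of $\mbq^\times$ (Lemma \ref{homlemma}). Each polynomial $\Phi = \sum_j c_j X^j \in \mbz[X]$ then gives another endomorphism
\[
\Phi(f) : \ga \longmapsto \prod_j f^{\circ j}(\ga)^{c_j},
\]
where $f^{\circ j}$ is the $j$-th iterate. We call $f$ \textbf{algebraic} if $\Phi(f)$ is identically $1$ for some $\Phi \neq 0$. Let $h(a/b) := \log\max\{|a|,|b|\}$ be the logarithmic height of a fraction in lowest terms.

\begin{Theorem} \label{maintheorem}
Suppose that $f : \mbq^\times \longrightarrow \mbq$ is not a global power map. Then, for every $\ve > 0$,
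\[
|S_f(x)| \ll_{f,\ve} x^{1/2+\ve}.
\]
Moreover, one has
\[
|S_f(x)| \ll_{f,\ve} x^{\ve}
\]
for every $\ve>0$, unless $f$ is an endomorphism of $\mbq^\times$ with both of the following properties:
\begin{enumerate}
\item[(a)] $f$ is algebraic;
\item[(b)] for some $c > 0$, the primes $q$ with $h(f(q)) > \exp(q^c)$ have upper density one.
\end{enumerate}
\end{Theorem}

The inequality in (b) says that the numerator or denominator of $f(q)$ exceeds $\exp\exp(q^c)$ in absolute value.

The first bound is a case of a sharp result for number fields. For a number field $K$ and $f : K^\times \longrightarrow K$, let $S_f$ be the set of prime ideals $\fp$ for which there is a $k_\fp \in \mbz$ with $f(\ga) \equiv \ga^{k_\fp} \pmod{\fp}$ whenever $\ord_\fp(\ga) = 0$. Let $S_f(x)$ consist of those of norm at most $x$, and define global power maps and $\Phi(f)$ as before.

\begin{Definition}
The \textbf{degree} $d(f) \in \mbn \cup \{\infty\}$ of an endomorphism $f$ of $K^\times$ is the least degree of a non-zero $\Phi \in \mbz[X]$ for which $\Phi(f)$ has finitely generated image. It is $\infty$ if there is no such $\Phi$.
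\end{Definition}

\begin{Theorem} \label{fieldtheorem}
Let $K$ be a number field and let $f$ be an endomorphism of $K^\times$ which is not a global power map. Put $d := \max\{2,d(f)\}$. Then, for every $\ve>0$,
\[
|S_f(x)| \ll_{f,\ve} x^{1/d+\ve},
\]
where $1/\infty := 0$. For each integer $d \geq 2$ there are $K$ and $f$ with $d(f) = d$ and $|S_f(x)| \gg x^{1/d}/\log x$ for large $x$.
\end{Theorem}

For integer sequences of moderate size we come much closer to finiteness.

\begin{Theorem} \label{integertheorem}
Suppose that $f : \mbn \longrightarrow \mbz$ is not a global power map. There is a constant $C = C(f)$ such that, for $x \geq 2$,
\[
\sum_{p \in S_f(x)} \log p \; \ll_f \; \log x + \max_{n \leq Cx} \log(1+|f(n)|).
\]
In particular, if $|f(n)|$ is bounded by a polynomial in $n$, then $|S_f(x)| \ll_f \log\log x$ for $x \geq 3$.
\end{Theorem}

We do not prove Conjecture \ref{conj}, and for functions satisfying both (a) and (b) we have only the bound of Theorem \ref{fieldtheorem}. Section \ref{examplesection} describes the difficulty.

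Jones's proof rests on the Chebotarev density theorem. Each of our upper bounds comes instead from a matrix, built from values of $f$, whose rank drops by at least half modulo the primes to be counted.

\section{Notation}

The letters $p$, $q$ and $\ell$ denote prime numbers. For a set $S$ of primes, $S(x)$ is the set of its elements up to $x$. Its upper and lower densities are the upper and lower limits of $|S(x)|/\pi(x)$, where $\pi(x)$ counts all primes up to $x$. Subscripts on $\ll$ and $O(\cdot)$ indicate the dependence of the implied constants; inside a proof we omit those which occur in the statement.

For a prime ideal $\fp$ of a number field $K$, we write $\mbf_\fp$ for the residue field, $\Nm\fp$ for its size, and $U_\fp$ for the group of $\ga \in K^\times$ with $\ord_\fp(\ga) = 0$. We put $V_K := K^\times \otimes_\mbz \mbq$, an infinite-dimensional vector space on which every endomorphism of $K^\times$ acts linearly. Elements of $K^\times$ are multiplicatively independent exactly when they are linearly independent in $V_K$. A subgroup of $K^\times$ which spans a finite-dimensional subspace of $V_K$ lies in all but finitely many $U_\fp$, so it is finitely generated by the $S$-unit theorem.

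The degree of a polynomial is its total degree. We use B\'ezout's inequality in this form: if $W \subseteq \mbc^n$ is an irreducible variety and $F$ is a polynomial which does not vanish identically on $W$, then the components of $W \cap \{F=0\}$ have dimension $\dim W - 1$, and the sum of their degrees is at most $\deg F \cdot \deg W$.

\section{Related results}

We start with three elementary lemmas, and then relate our theorems to earlier work. The first lemma is \cite[Lemma 3.1]{jones}, stated for a number field. The other two are variants of Lemmas 4.1 and 3.2 of that paper.

\begin{lemma} \label{homlemma}
If $f : K^\times \longrightarrow K$ and $S_f$ is infinite, then $f$ is an endomorphism of $K^\times$. For $\Phi \in \mbz[X]$, $\fp \in S_f$ and $\ga \in U_\fp$, one has
\begin{equation} \label{iterate}
\Phi(f)(\ga) \equiv \ga^{\Phi(k_\fp)} \pmod{\fp}.
\end{equation}
\end{lemma}
\begin{proof}
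Given $\ga,\beta \in K^\times$, there are infinitely many $\fp \in S_f$ with $\ga,\beta \in U_\fp$. Modulo each of them $f(\ga)$ is non-zero and $f(\ga\beta) \equiv f(\ga)f(\beta)$. This gives the first assertion. Since $f(U_\fp) \subseteq U_\fp$ for $\fp \in S_f$, the defining congruence may be iterated, which gives \eqref{iterate}.
\end{proof}

\begin{lemma} \label{nonscalarlemma}
Suppose that $f : \mbq^\times \longrightarrow \mbq$ is not a global power map and that $S_f$ is infinite. Then $\ga_0$ and $f(\ga_0)$ are multiplicatively independent for some $\ga_0 \in \mbq^\times$. Consequently, for integers $u,v$ not both zero,
\begin{equation} \label{fewrelations}
|\{ p \in S_f : \; u k_p \equiv v \pmod{p-1} \}| \ll_f |u|+|v|.
\end{equation}
\end{lemma}
\begin{proof}
If there is no such $\ga_0$, then every non-zero vector of $V_\mbq$ is an eigenvector of $f$. So $f$ acts as a scalar $k$, and $k = \ord_2(f(2)) \in \mbz$. The function $\chi(\ga) := f(\ga)\ga^{-k}$ takes values in $\{\pm 1\}$, and $\chi(\beta) = -1$ for some $\beta$. Take distinct odd $p,p' \in S_f$ with $\ord_p(\beta) = 0$, and an integer $n$ with $n \equiv \beta \pmod{p}$ and $n \equiv 1 \pmod{p'}$. Then $\chi(n) \equiv -1 \pmod{p}$ and $\chi(n) \equiv 1 \pmod{p'}$, which is impossible.

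A prime counted in \eqref{fewrelations} either has $\ord_p(\ga_0) \neq 0$ or divides the numerator of $f(\ga_0)^u\ga_0^{-v}-1$. The latter is a non-zero number of height $O(|u|+|v|)$.
\end{proof}

\begin{lemma} \label{extensionlemma}
If $f : \mbn \longrightarrow \mbq$ and $S_f$ is infinite, then $f$ extends to endomorphisms $f_+$ and $f_-$ of $\mbq^\times$ with $S_f \subseteq S_{f_+} \cup S_{f_-}$.
\end{lemma}
\begin{proof}
As in Lemma \ref{homlemma}, $f$ is completely multiplicative and never zero. Extend it multiplicatively, with $f_\pm(-1) := \pm 1$. A prime $p \in S_f$ lies in $S_{f_+}$ if $k_p$ is even and in $S_{f_-}$ if $k_p$ is odd.
\end{proof}

A function $f : \mbn \longrightarrow \mbz$ is \emph{quasi-multiplicative} if $f(qn) = f(q)f(n)$ for all $n$ and all primes $q \nmid n$. Put
\[
T_f := \{ p : \; \forall n \in \mbn, \; f(n+p) \equiv f(n) \pmod{p} \}.
\]
Fabrykowski and Subbarao \cite{FS} proved that a non-zero quasi-multiplicative $f$ is a global power map if $T_f$ contains every prime, and conjectured that it suffices for $T_f$ to be infinite. A result of Khare and Prasad \cite{KP} covers sets $T_f$ of density one, and \eqref{jonesbound} covers sets of positive upper density; see also \cite{jones2}. More recently, Mangerel \cite{mangerel} adapted Jones's method to congruences which may fail at a sparse set of prime arguments. His set of moduli must have a divergent sum of reciprocals, even under the extended Riemann hypothesis. We know of no earlier bound for $|S_f(x)|$ or $|T_f(x)|$ which saves a power of $x$.

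\begin{cor}
Let $f : \mbn \longrightarrow \mbz$ be quasi-multiplicative, and neither identically zero nor a global power map. Then, for $\ve>0$ and $x \geq 3$,
\[
|T_f(x)| \ll_{f,\ve}
\begin{cases}
x^{1/2+\ve} & \text{always,} \\
x^\ve & \text{if } |f(q)| \leq \exp\exp(q^{o(1)}) \text{ as } q \to \infty, \\
\log\log x & \text{if $f$ has polynomial growth.}
\end{cases}
\]
\end{cor}
\begin{proof}
We argue as in \cite[Lemma 3.5]{jones}. Fix $n_0$ with $f(n_0) \neq 0$, and let $p \in T_f$ with $p \nmid f(n_0)$. Then $f$ induces a map $f_p : \mbf_p \longrightarrow \mbf_p$. By Dirichlet's theorem each $a \in \mbf_p^\times$ is represented by arbitrarily large primes, so $f_p(ab) = f_p(a)f_p(b)$ for all $b \in \mbf_p$. Taking $a=1$ and $b=n_0$ gives $f_p(1)=1$. Thus $f_p$ restricts to an endomorphism of the cyclic group $\mbf_p^\times$, and $p \in S_f$. Now apply Lemma \ref{extensionlemma} and Theorems \ref{maintheorem} and \ref{integertheorem}.
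\end{proof}

Our method draws on several sources. Playing the size of a determinant against its divisibility by many primes is in the tradition of Gallagher's larger sieve \cite{gallagher} and Heath-Brown's determinant method \cite{HB}. Helfgott and Venkatesh \cite{HV} and Walsh \cite{walsh} used related arguments to study sets which occupy few residue classes. Proposition \ref{torusprop} below is modeled on the six exponentials theorem, and its case $d=1$ goes back to Matthews \cite{matthews}. The use of Wronskians in Lemma \ref{wronskianlemma} is familiar from Stepanov's method; see for example \cite{SV}. Finally, linear recurrences and Hankel determinants, which we use for Theorem \ref{integertheorem}, are standard tools in work on Ruzsa's conjecture on congruence-preserving sequences \cite{PZ, delaygue}.

\section{Examples and heuristics} \label{examplesection}

We first prove the last assertion of Theorem \ref{fieldtheorem}.

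\begin{lemma} \label{examplelemma}
Let $K/\mbq$ be cyclic of degree $d \geq 2$ and let $\sigma$ generate its Galois group. Then $d(\sigma) = d$, and $|S_\sigma(x)| \gg_K x^{1/d}/\log x$ for large $x$.
\end{lemma}
\begin{proof}
An unramified prime $p$ with Frobenius automorphism $\sigma$ is inert. The ideal $\fp$ it generates has norm $p^d$, and $\sigma(\ga) \equiv \ga^p \pmod{\fp}$ on $U_\fp$. These primes $p$ have density $1/d$, which gives the lower bound.

Clearly $d(\sigma) \leq d$. Let $\Phi \neq 0$ have degree less than $d$, and let $q$ split completely in $K$. Choose $\ga$ with valuation $1$ at one prime above $q$ and $0$ at the others. The valuations of $\Phi(\sigma)(\ga)$ at the primes above $q$ are the coefficients of $\Phi$, so they are not all zero. As there are infinitely many such $q$, the image of $\Phi(\sigma)$ is not finitely generated.
\end{proof}

A global power map has degree $1$, so $\sigma$ is not one. Thus the literal analogue of Conjecture \ref{conj} fails for number fields. Since $\sigma$ preserves heights, the necessity of (b) in Theorem \ref{maintheorem} does not carry over either.

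The following informal remarks, which are not used later, indicate why the exponent $1/2$ is hard to lower for every $f$ over $\mbq$. Let $\mbq^\times = A \times B$, with both factors of infinite rank, and let $f$ be the projection onto $A$. For $p \in S_f$, the reductions of $A \cap \mbz_{(p)}^\times$ and $B \cap \mbz_{(p)}^\times$ have coprime orders, so one of them has order less than $\sqrt{p}$. If the heights of the generators of $A$ and $B$ grow extremely fast, then only very few of them are useful at a given scale $x$. One is left with counting the primes $p \leq x$ modulo which a fixed group of large rank has order less than $\sqrt{p}$. Heuristically there are only finitely many, but we do not know how to bound their number with an exponent below $1/2$.

\section{Proof of main theorem}

The proof rests on two propositions. The first, applied to the iterates of $f$, will give Theorem \ref{fieldtheorem}.

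\begin{proposition} \label{torusprop}
Let $r,d \geq 1$, and let $a_{ij}$ $(1 \leq i \leq r$, $1 \leq j \leq d)$ be multiplicatively independent elements of $K^\times$. Let $\Gamma \subseteq (K^\times)^d$ be generated by the points $\gamma_i := (a_{i1},\dots,a_{id})$. For $y \geq 1$, let $\mc{P}$ be the set of $\fp$ such that all $a_{ij}$ lie in $U_\fp$ and the image of $\Gamma$ in $(\mbf_\fp^\times)^d$ has at most $y$ elements. Then
\[
\sum_{\fp \in \mc{P}} \log \Nm\fp \ll_{K,(a_{ij})} y^{1/d+1/r}.
\]
\end{proposition}

The second uses translates of $f$ in place of iterates, and is special to $\mbq$.

\begin{proposition} \label{growthprop}
Let $t \geq 7$ be an integer and let $f$ be an endomorphism of $\mbq^\times$ which is not a global power map. Suppose that
\[
\mc{Q} := \{ q : \; h(f(q)) \leq \exp(q^{1/(9t^2)}) \}
\]
has positive lower density. Then $|S_f(x)| \ll_{f,t} x^{11/t}$.
\end{proposition}

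Let us deduce Theorem \ref{maintheorem} from Theorem \ref{fieldtheorem} and Proposition \ref{growthprop}. We may assume that $S_f$ is infinite, so that $f$ is an endomorphism. Theorem \ref{fieldtheorem} gives the first bound. If $\Phi(f)$ has finitely generated image, then this image is stable under $f$ and is killed by a monic polynomial in $f$, by the Cayley--Hamilton theorem. Hence $d(f) < \infty$ implies (a). So if (a) fails, Theorem \ref{fieldtheorem} gives the second bound. If (b) fails, then Proposition \ref{growthprop} applies for every $t \geq 7$, and the second bound follows again.

It remains to prove the two propositions and Theorems \ref{fieldtheorem} and \ref{integertheorem}.

\subsection{A determinant estimate}

\begin{lemma} \label{detlemma}
Let $\mathbf{M}$ be a matrix over $K$ of rank $R \geq 1$. Suppose that each row, after multiplication by a suitable positive integer, consists of algebraic integers whose conjugates all have absolute value at most $e^B$. Let $\mc{P}$ be a set of prime ideals $\fp$ at which $\mathbf{M}$ is integral and modulo which it has rank at most $R/2$. Then
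\[
\sum_{\fp \in \mc{P}} \log \Nm\fp \leq 2[K:\mbq](B+\log R).
\]
\end{lemma}
\begin{proof}
Scale the rows as indicated. This preserves the rank over $K$ and does not increase the rank modulo any $\fp \in \mc{P}$. Let $\Delta$ be a non-zero $R \times R$ minor. It is an algebraic integer whose conjugates have absolute value at most $(Re^B)^R$. The Smith normal form over the local ring at $\fp \in \mc{P}$ shows that $\ord_\fp(\Delta) \geq R/2$. The lemma follows on taking the norm of $\Delta$.
\end{proof}

\subsection{Proof of Proposition \ref{torusprop}}

The lower bound for the rank comes from a simple case of the zero estimates of Masser and W\"ustholz \cite{MW}, whose argument we include. For a subset $\Sigma$ of a group, let $\Sigma_j$ be the set of products of $j$ elements of $\Sigma$, with $\Sigma_0 := \{1\}$.

\begin{lemma} \label{zerolemma}
Let $\Sigma \subseteq (\mbc^\times)^d$ be a finite set containing the identity, such that the quotient of any two distinct elements has multiplicatively independent coordinates. If a non-zero polynomial $F$ of degree at most $D$ vanishes on $\Sigma_d$, then $|\Sigma| \leq D^d$.
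\end{lemma}
\begin{proof}
Put $Z_j := \{ z \in (\mbc^\times)^d : F(\sigma z) = 0 \text{ for all } \sigma \in \Sigma_j \}$. Then
\[
1 \in Z_d \subseteq \dots \subseteq Z_0 \neq (\mbc^\times)^d,
\]
so $\dim Z_j = \dim Z_{j+1}$ for some $j<d$. Let $W$ be a component of $Z_{j+1}$ of this dimension. For each $\sigma \in \Sigma$, the translate $\sigma W$ lies in $Z_j$ and is therefore a component of $Z_j$.

These translates are distinct. Otherwise $\gamma W = W$ for some $\gamma$ with multiplicatively independent coordinates, and then $F(\gamma^i z) = 0$ for any $z \in W$ and all $i \geq 0$. Distinct monomials take distinct values at $\gamma$, so a Vandermonde determinant would give $F=0$.

On the other hand, let $Z \subseteq \mbc^d$ be defined by polynomials of degree at most $D$. For any irreducible variety $Y$, the set $Y \cap Z$ has at most $D^{\dim Y}\deg Y$ components. This is clear if $Y \subseteq Z$, and otherwise follows by induction on $\dim Y$, applying B\'ezout's inequality to a defining polynomial which does not vanish on $Y$. Taking $Y = \mbc^d$, we see that $Z_j$ has at most $D^d$ components.
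\end{proof}

To prove the proposition, put
\[
L := \lceil (2y)^{1/d} \rceil, \qquad M := \lfloor (dL)^{d/r} \rfloor+1, \qquad
\Sigma := \{ \gamma_1^{m_1}\cdots\gamma_r^{m_r} : \; 0 \leq m_i < M \},
\]
and embed $K$ in $\mbc$. The monomial $X_1^{n_1}\cdots X_d^{n_d}$ takes the value $\prod_{i,j} a_{ij}^{m_in_j}$ at $\gamma_1^{m_1}\cdots\gamma_r^{m_r}$. This differs from $1$ whenever the integer vectors $(m_i)$ and $(n_j)$ are both non-zero. So $\Sigma$ satisfies the hypothesis of Lemma \ref{zerolemma}, and $|\Sigma| = M^r > (dL)^d$.

Let $\mathbf{M}$ have a row for each $z \in \Sigma_d$, listing the values at $z$ of the monomials with $0 \leq n_j < L$. By Lemma \ref{zerolemma} its columns are independent, so its rank is $R = L^d \geq 2y$. Modulo $\fp \in \mc{P}$ it has at most $y$ distinct rows, and so has rank at most $R/2$.

The exponents $m_in_j$ occurring in $\mathbf{M}$ lie in $[0,dML]$. Fix $b \in \mbn$ such that all $ba_{ij}$ are integral. Multiplying each row by $b^{rd^2ML}$, we see that Lemma \ref{detlemma} applies with $B \ll ML \ll y^{1/r+1/d}$. Since $\log R \ll L$, the proposition follows. \qed

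\subsection{Proof of Theorem \ref{fieldtheorem}}

We need a supply of independent elements. It comes from a form of Amitsur's lemma on locally linearly dependent operators; compare \cite{BS}.

\begin{lemma} \label{independencelemma}
Let $f$ be an endomorphism of $K^\times$, and let $r,d \in \mbn$ with $d \leq d(f)$. There are $\ga_1,\dots,\ga_r \in K^\times$ for which the numbers $f^{\circ j}(\ga_i)$ $(1 \leq i \leq r$, $0 \leq j < d)$ are multiplicatively independent.
\end{lemma}
\begin{proof}
Every vector of $V_K$ has a positive multiple coming from $K^\times$. By induction on $r$, it is therefore enough to show that, given a finite-dimensional $W \subseteq V_K$, some $v$ has $v, fv, \dots, f^{d-1}v$ independent modulo $W$. Let $\mc{E}$ be the space of rational polynomials of degree less than $d$, and consider the linear maps
\[
\phi_v : \mc{E} \longrightarrow V_K/W, \qquad \Phi \longmapsto \Phi(f)v.
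\]
Choose $v$ for which the rank $\rho$ of $\phi_v$ is greatest, and suppose that $\rho<d$. Take a non-zero $\Phi \in \ker\phi_v$ with integer coefficients, and take $\Phi_1,\dots,\Phi_\rho$ which map to a basis of $\phi_v(\mc{E})$. Since $\deg\Phi < d(f)$, the space $\Phi(f)V_K$ is infinite-dimensional. Hence $\phi_w(\Phi) \notin \phi_v(\mc{E})$ for some $w$. The vectors
\[
\phi_{v+cw}(\Phi_1), \; \dots, \; \phi_{v+cw}(\Phi_\rho), \; \phi_w(\Phi)
\]
are independent for $c=0$, and so for all but finitely many $c \in \mbq$. As $\phi_{v+cw}(\Phi) = c\,\phi_w(\Phi)$, some $\phi_{v+cw}$ has rank greater than $\rho$, a contradiction.
\end{proof}

In view of Lemma \ref{examplelemma}, only the upper bound in Theorem \ref{fieldtheorem} remains. We may assume that $S_f$ is infinite.

Suppose first that $d(f) \geq 2$. For any $r$ and any finite $d \leq d(f)$, take $\ga_i$ as in Lemma \ref{independencelemma} and put $a_{ij} := f^{\circ(j-1)}(\ga_i)$. By \eqref{iterate}, for all but finitely many $\fp \in S_f$ the reduction of $\Gamma$ lies in the group
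\[
\{ (z,z^{k_\fp},\dots,z^{k_\fp^{d-1}}) : \; z \in \mbf_\fp^\times \},
\]
which has order $\Nm\fp-1$. Proposition \ref{torusprop} with $y=x$ gives $|S_f(x)| \ll_{r,d} x^{1/d+1/r}$. Now take $r$ large, and take $d = d(f)$, or $d$ large if $d(f) = \infty$.

Suppose next that $d(f)=1$, so that $g := \Phi(f)$ has finitely generated image for some $\Phi = uX-v$ with $u \neq 0$. We may assume that $g$ is not identically $1$. Indeed, if $f(\ga)^u = \ga^v$ for all $\ga$, then taking valuations shows that $u \mid v$, and we replace $\Phi$ by $X-v/u$. The new $g$ takes values in the roots of unity of $K$, and it is non-trivial because $f$ is not a global power map.

Let $g(K^\times)$ be generated by $s$ elements. For $\fp \in S_f$, let $I_\fp$ be the image of the map $z \mapsto z^{\Phi(k_\fp)}$ on $\mbf_\fp^\times$. Applying \eqref{iterate} to an $\ga$ with $g(\ga) \neq 1$, we see that $I_\fp$ is trivial for only finitely many $\fp$.

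We claim that a given prime $\ell$ divides $|I_\fp|$ for at most $s$ ideals $\fp \in S_f$. Suppose it does so for distinct $\fp_1,\dots,\fp_m$, and put $U := \bigcap_i U_{\fp_i}$. By the Chinese remainder theorem, $U$ maps onto $\prod_i \mbf_{\fp_i}^\times$. Hence $g(U)$ maps onto $\prod_i I_{\fp_i}$, and so onto $(\mbz/\ell\mbz)^m$. As a subgroup of $g(K^\times)$, the group $g(U)$ can be generated by $s$ elements, so $m \leq s$.

It follows that at most $s\sqrt{x}+O(1)$ ideals $\fp \in S_f$ have $|I_\fp| \leq \sqrt{x}$. For every other $\fp \in S_f(x)$, the reduction of $U_\fp \cap \ker g$ has order at most $(\Nm\fp-1)/|I_\fp| \leq \sqrt{x}$. Since $g$ has finitely generated image, $\ker g$ contains $r$ multiplicatively independent elements for every $r$. Proposition \ref{torusprop}, with $d=1$ and $y=\sqrt{x}$, bounds the number of these $\fp$ by $O_r(x^{1/2+1/(2r)})$. This completes the proof. \qed

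\subsection{Wronskians and Hilbert functions}

Two more lemmas are needed for Proposition \ref{growthprop}.

\begin{lemma} \label{wronskianlemma}
Let $\kappa \in \mbn$, and let $U \subseteq \mbf_p[X]$ be a subspace of dimension $R$, where $1 \leq R \leq \lceil \kappa/2 \rceil$. Suppose that its elements have degree at most $\Delta<p$. Then there are at most $\Delta$ elements $b \in \mbf_p$ for which $(X+b)^\kappa$ divides a non-zero element of $U$.
\end{lemma}
\begin{proof}
Up to a non-zero scalar, the Wronskian of a basis of $U$ does not depend on the basis. Choose a basis of monic polynomials with degrees $d_1 < \dots < d_R < p$. The coefficient of $X^{\sum d_i - R(R-1)/2}$ in its Wronskian is $\prod_{i<j}(d_j-d_i) \neq 0$. So the Wronskian is non-zero, of degree at most $R\Delta$. If $b$ is as in the statement, we may include a multiple of $(X+b)^\kappa$ in a basis. The Wronskian then vanishes at $-b$ to order at least $\kappa-R+1 \geq R$.
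\end{proof}

For a variety $W \subseteq \mbc^n$, let $H_W(m)$ be the dimension of the space of functions on $W$ given by polynomials of degree at most $m$. The next lemma is a version of Castelnuovo's bound for the number of quadrics containing a variety. We derive it from Freiman's lemma \cite[Lemma 5.13]{TV}, by which $|A+A| \geq 3|A|-3$ for any finite subset $A$ of a real vector space which is not contained in a line.

\begin{lemma} \label{hilbertlemma}
Let $W$ be irreducible of dimension $w \geq 2$. If $m \in \mbn$ and $s$ is a power of $2$, then
\[
H_W(sm) \geq \tfrac12 s^{3/2} H_W(m).
\]
\end{lemma}
\begin{proof}
At a smooth point of $W$, choose polynomials $z_1,\dots,z_w$ of degree one which are local parameters. The coordinate ring of $W$ embeds in $\mbc[[z_1,\dots,z_w]]$. For a non-zero element $F$, let $\nu(F) \in \mbz^w$ be the lexicographically least exponent in its expansion, so that $\nu(FG) = \nu(F)+\nu(G)$. Let $A_m$ be the set of values of $\nu$ on the non-zero functions of degree at most $m$. Gaussian elimination gives $|A_m| = H_W(m)$. The set $A_m$ contains $0$ and the standard basis vectors, and $A_m+A_m \subseteq A_{2m}$. By Freiman's lemma,
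\[
H_W(2m) - \tfrac32 \geq 3\left(H_W(m)-\tfrac32\right).
\]
Iterate this, and use $H_W(m) \geq 3$ and $3>2^{3/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{growthprop}}

We shall consider the points $(a,g(a),g(a+b_1),\dots,g(a+b_t))$, where $g$ is a power of $f$ and all the arguments are smooth numbers. Modulo a prime of $S_f$ these points lie on a curve, so their Hilbert function grows at most linearly. In characteristic zero, either they essentially lie on a curve, which forces a relation of the kind counted in \eqref{fewrelations}, or Lemma \ref{hilbertlemma} gives faster growth and Lemma \ref{detlemma} applies.

We may assume that $S_f$ is infinite. Put $\eta := 1/t$. It suffices to show that $S_f$ has $O(x^{11\eta})$ elements in $(x/2,x]$ when $x$ is a sufficiently large power of $2$. Put
\[
N := x^{7t}, \qquad y := (\log N)^{8t^2}, \qquad D := \lceil x^\eta \rceil,
\]
and let $\mc{A}$ be the set of integers in $[1,N]$ whose prime factors all lie in $\mc{Q}(y)$. They are prime to every $p>x/2$. Counting products of $k := \lfloor \log N/\log y \rfloor$ distinct primes, and using $|\mc{Q}(y)|/k \gg y/\log N$, we find that
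\begin{equation} \label{sizeofA}
|\mc{A}| \geq \binom{|\mc{Q}(y)|}{k} \geq \left(\frac{|\mc{Q}(y)|}{k}\right)^k \geq N^{1-1/(8t^2)-o(1)} \geq Nx^{-\eta}.
\end{equation}
For $a \in \mc{A}$, the definition of $\mc{Q}$ gives
\[
h(f(a)) \leq \frac{\log N}{\log 2}\exp\left((\log N)^{8/9}\right) \leq x^\eta.
\]

\medskip
\noindent\emph{Step 1: reduction to small exponents.}
Let $p \in S_f \cap (x/2,x]$. Dirichlet's approximation theorem, applied to $k_p/(p-1)$, provides integers $j$ (of either sign) and $\kappa_p$ with
\[
jk_p \equiv \kappa_p \pmod{p-1}, \qquad 0<|j| \leq x^{3\eta}, \qquad 0 \leq \kappa_p \leq x^{1-3\eta}.
\]
By \eqref{fewrelations}, we have $\kappa_p=0$ for only $O(x^{6\eta})$ primes. Sort the others into $O(x^{3\eta}\log x)$ classes, according to $j$ and to the power $L$ of $2$ with $L \leq \kappa_p<2L$. It is enough to prove that each class $\mc{P}$ satisfies
\begin{equation} \label{classbound}
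|\mc{P}| \ll x^{7\eta}.
\end{equation}
Fix a class, and put $g(\ga) := f(\ga)^j$. For $a \in \mc{A}$ and $p \in \mc{P}$, we have
\begin{equation} \label{gproperties}
g(a) \equiv a^{\kappa_p} \pmod{p}, \qquad \max\{h(a),h(g(a))\} \leq x^{4\eta}, \qquad tD\kappa_p \leq 2tx^{1-2\eta} < px^{-\eta}.
\end{equation}
We may assume that $|\mc{P}| \geq 7t$, and we fix a subset $\mc{P}_0 \subseteq \mc{P}$ with $7t$ elements.

\medskip
\noindent\emph{Step 2: choice of the shifts.}
We construct integers $b_1,\dots,b_t$ such that the following hold for $0 \leq i \leq t$.
\begin{enumerate}
\item[(i)] The set $\mc{A}_i := \{ a \in \mc{A} : a+b_1,\dots,a+b_i \in \mc{A} \}$ has at least $N(x^{-\eta}/4)^{i+1}$ elements.
\item[(ii)] For each $p \in \mc{P}_0$, the polynomials
\[
(X+b_1)^{e_1\kappa_p}\cdots(X+b_i)^{e_i\kappa_p} \qquad (0 \leq e_1,\dots,e_i<D)
\]
span a subspace $V_{i,p} \subseteq \mbf_p[X]$ of dimension at least $\min\{D^i,\lceil \kappa_p/2 \rceil\}$.
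\end{enumerate}
For $i=0$, (i) follows from \eqref{sizeofA} and (ii) is trivial. Suppose both hold for some $i<t$. For each $p \in \mc{P}_0$, choose a subspace $V'_p \subseteq V_{i,p}$ of dimension exactly $\min\{D^i,\lceil \kappa_p/2 \rceil\}$. Call an integer $b$ \emph{bad} if, for some $p \in \mc{P}_0$, a non-zero element of $V'_p$ is divisible by $(X+b)^{\kappa_p}$. By Lemma \ref{wronskianlemma} with $\Delta = tD\kappa_p$, and by \eqref{gproperties}, there are $O(Nx^{-2\eta})$ bad integers with $|b|<N$. Now
\[
\sum_{|b|<N} |\{ a \in \mc{A}_i : a+b \in \mc{A} \}| = |\mc{A}_i|\,|\mc{A}| \geq |\mc{A}_i| Nx^{-\eta},
\]
and the bad $b$ contribute at most half of the sum. So some $b$ which is not bad contributes at least $|\mc{A}_i|x^{-\eta}/4$. Taking $b_{i+1} := b$ gives (i) for $i+1$.

The non-zero elements of $(X+b)^{e\kappa_p}V'_p$ vanish at $-b$ to orders in $[e\kappa_p,(e+1)\kappa_p)$. Hence the sum of these spaces over $0 \leq e<D$ is direct, and $\dim V_{i+1,p} \geq D\dim V'_p$. This gives (ii) for $i+1$. At the end of the construction, since $D^t \geq x$, we have
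\begin{equation} \label{shifts}
|\mc{A}_t| \geq Nx^{-2} \qquad \text{and} \qquad \dim V_{t,p} \geq L/2 \quad (p \in \mc{P}_0).
\end{equation}

\medskip
\noindent\emph{Step 3: passage to an irreducible variety.}
Put $n := t+2$ and $m := tD$. Let $s$ be the least power of $2$ with $s \geq (16m)^2$, and put $E := sm$. Then $E \ll x^{3\eta}$, and so $E^n \leq x^4$ because $t \geq 7$. For $a \in \mc{A}_t$, put
\[
P(a) := (a,g(a),g(a+b_1),\dots,g(a+b_t)) \in \mbq^n.
\]
We claim that there are a subset $\mc{B} \subseteq \mc{A}_t$ and an irreducible variety $W \subseteq \mbc^n$ containing $P(\mc{B})$ such that
\begin{equation} \label{BandW}
|\mc{B}| \geq Nx^{-6}, \qquad \deg W \leq x^4,
\end{equation}
and such that every complex polynomial of degree at most $E$ which vanishes on $P(\mc{B})$ vanishes on $W$.

Start with $\mc{B} = \mc{A}_t$ and $W = \mbc^n$. Suppose some $F$ of degree at most $E$ vanishes on $P(\mc{B})$ but not on $W$. By B\'ezout's inequality, some component $W'$ of $W \cap \{F=0\}$, together with $\mc{B}' := \{a \in \mc{B} : P(a) \in W'\}$, satisfies
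\[
\deg W' \leq E\deg W, \qquad \frac{|\mc{B}'|}{\deg W'} \geq \frac{|\mc{B}|}{E\deg W}.
\]
Replace $(\mc{B},W)$ by $(\mc{B}',W')$ and repeat. The dimension drops each time, so the process stops after at most $n$ steps. Then \eqref{BandW} follows from \eqref{shifts} and $E^n \leq x^4$.

Call $p \in \mc{P}$ \emph{typical} if $\mc{B}$ meets more than $px^{-\eta}$ residue classes modulo $p$. Fewer than $7t$ primes of $\mc{P}$ fail to be typical. Indeed, the product $Q$ of $7t$ such primes would be at most $N$, and $\mc{B}$ would meet at most $Qx^{-7}$ classes modulo $Q$. This would give $|\mc{B}| \leq 2Nx^{-7}$, contrary to \eqref{BandW}.

\medskip
\noindent\emph{Step 4: the case $\dim W \geq 2$.}
For $e \leq E$, let $\mathbf{M}_e$ have a row for each $a \in \mc{B}$, listing the values at $P(a)$ of the monomials of degree at most $e$. By Step 3, its rank is $H_W(e)$.

Choose a typical $p \in \mc{P}_0$. The polynomials in $V_{t,p}$ have degree less than $px^{-\eta}$, so no non-zero one vanishes on all of $\mc{B}$. By \eqref{gproperties}, their vectors of values on $\mc{B}$ lie in the column space of $\mathbf{M}_m$ modulo $p$. Reduction does not increase the rank, so \eqref{shifts} gives $H_W(m) \geq L/2$. By Lemma \ref{hilbertlemma}, the rank $R$ of $\mathbf{M}_E$ satisfies
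\[
R = H_W(sm) \geq \tfrac14 s^{3/2}L \geq 4EL.
\]

Now let $p$ be any prime of $\mc{P}$. Modulo $p$, each column of $\mathbf{M}_E$ lists the values of a polynomial in $a$ of degree at most $E\kappa_p$. So the rank modulo $p$ is at most $E\kappa_p+1 \leq 2EL \leq R/2$. Multiply the row of $a$ by the $E$-th power of the product of the denominators of the coordinates of $P(a)$. By \eqref{gproperties}, Lemma \ref{detlemma} applies with $B = nEx^{4\eta} \ll x^{7\eta}$. Since $R \leq N$, we obtain \eqref{classbound}.

\medskip
\noindent\emph{Step 5: the case $\dim W \leq 1$.}
Projecting to the first two coordinates, we find an irreducible plane curve $\mc{C}$ of degree at most $x^4$ which contains $(a,g(a))$ for all $a \in \mc{B}$. We shall show that a monomial is constant on $\mc{C}$.

By \eqref{BandW}, at least $2N^{4/5}$ elements of $\mc{B}$ exceed $N^{1/5}$. Each has a divisor in $(N^{1/5},yN^{1/5}]$, because its prime factors are at most $y$. Fix one such divisor for each element. The complementary divisor takes at most $N^{4/5}$ values, so at least $N^{4/5}$ ordered pairs $(a,a')$ of distinct elements have the same complementary divisor. For these pairs, $a'/a$ takes at most $y^2N^{2/5}$ values. Hence there is a $\lambda \neq 1$, the quotient of two elements of $\mc{A}$, with
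\[
|\{ a \in \mc{B} : \lambda a \in \mc{B} \}| \geq N^{2/5}y^{-2} > x^8.
\]
Let $\tau(X,Y) := (\lambda X,g(\lambda)Y)$. Since $g$ is multiplicative, $\mc{C}$ and $\tau(\mc{C})$ have more than $(\deg\mc{C})^2$ points in common, so they coincide.

Thus $\tau$ multiplies the defining polynomial of $\mc{C}$ by a scalar. That polynomial has at least two monomials, since it has a zero in $(\mbc^\times)^2$. Comparing two of them shows that $\lambda$ and $g(\lambda)$ are multiplicatively dependent. As $\lambda>0$ and $\lambda \neq 1$, the number $|g(\lambda)|$ is a rational power of $\lambda$. Choose $q$ with $\ord_q(\lambda) \neq 0$, and put $u := 2\ord_q(\lambda)$ and $v := 2\ord_q(g(\lambda))$. Then
\[
g(\lambda)^u = \lambda^v, \qquad 0<|u| \ll \log x, \qquad |v| \ll x^{4\eta}.
\]
The function $Y^uX^{-v}$ is constant on the $\tau$-orbit of a point $(a,g(a))$ with $a \in \mc{B}$. This orbit is an infinite subset of $\mc{C}$, so the function is constant on $\mc{C} \cap (\mbc^\times)^2$. In particular, $g(a)^ua^{-v}$ is constant on $\mc{B}$.

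If $p \in \mc{P}$ is typical, it follows that $z \mapsto z^{u\kappa_p-v}$ takes the same value at more than $px^{-\eta}$ points of $\mbf_p^\times$. But
\[
|u\kappa_p-v| \ll x^{1-3\eta}\log x+x^{4\eta} = o(px^{-\eta}),
\]
so $u\kappa_p = v$. Therefore $ujk_p \equiv v \pmod{p-1}$ for every typical $p$. By \eqref{fewrelations}, we get $|\mc{P}| \leq 7t+O(|uj|+|v|) \ll x^{4\eta}$. So \eqref{classbound} holds in this case too, and Proposition \ref{growthprop} is proved. \qed

\subsection{Proof of Theorem \ref{integertheorem}}

We may assume that $S_f$ is infinite and that $x$ is an integer. Put $g(n) := nf(n)$. Then $g$ is completely multiplicative and never zero. For $p \in S_f$, the residue of $g(n)$ modulo $p$ depends only on that of $n$, even when $p \mid n$.

One of the extensions in Lemma \ref{extensionlemma} satisfies the hypotheses of Lemma \ref{nonscalarlemma}. Hence there is no integer $k$ with $|g(a)| = a^k$ for all $a \in \mbn$. Since $a=2$ determines $k$, we may fix an integer $A \geq 2$ such that no integer $k$ has this property for all $2 \leq a \leq A$.

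Put $R := 2x$, and consider the Hankel matrix
\[
\mathbf{M} := \big( g(n+j) \big)_{1 \leq n \leq 3AR, \; 0 \leq j<R}.
\]
We claim that it has rank $R$. A relation between its columns is a linear recurrence for $g$. After discarding zero coefficients at both ends, it shows that $g$ agrees on $[R,3AR]$ with an exponential polynomial
\[
G(n) = \sum_\lambda P_\lambda(n)\lambda^n, \qquad \sum_\lambda (1+\deg P_\lambda)<R,
\]
where the $\lambda \in \mbc^\times$ are distinct and the $P_\lambda$ are non-zero polynomials. The sum is not empty, because $g$ does not vanish. For $2 \leq a \leq A$, the exponential polynomial $G(an)-g(a)G(n)$ has order less than $2R$ and vanishes for $R \leq n \leq 3R$. It is therefore identically zero.

Let $k$ be the largest degree of a $P_\lambda$, let $\Lambda$ be the set of $\lambda$ attaining it, and let $c_\lambda$ be the leading coefficient of $P_\lambda$. Comparing the terms in $n^k$ gives
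\[
a^k \sum_{\lambda \in \Lambda} c_\lambda (\lambda^a)^n = g(a) \sum_{\lambda \in \Lambda} c_\lambda \lambda^n.
\]
So every element of $\Lambda$ is the $a$-th power of an element of $\Lambda$. Thus $\lambda \mapsto \lambda^a$ permutes $\Lambda$, and $a^kc_\lambda = g(a)c_{\lambda^a}$. Taking the product over $\Lambda$ yields $|g(a)| = a^k$ for all $2 \leq a \leq A$. This contradicts the choice of $A$ and proves the claim.

Modulo $p \in S_f(x)$, the matrix $\mathbf{M}$ has at most $p \leq R/2$ distinct rows. With $C := 6A+2$, Lemma \ref{detlemma} gives
\[
\sum_{p \in S_f(x)} \log p \leq 2\log(2x)+2\max_{n \leq Cx} \log|nf(n)|,
\]
which proves the first assertion. If $f$ has polynomial growth, the right-hand side is $O(\log x)$. Then $S_f$ has a bounded number of elements in each interval $(\sqrt{x},x]$, and so $|S_f(x)| \ll \log\log x$. \qed

\end{document}
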